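\documentclass{amsart}
\usepackage{amssymb}

\title[The existence of $p$-adic multiple zeta values]
{The existence of $p$-adic multiple zeta values \\
--- a short proof by constant terms and residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{eg}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Cp}{\mathbf C_p}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\Col}{A^a_{\mathrm{Col}}}
\newcommand{\AB}{\langle\langle A,B\rangle\rangle}

\begin{document}

\begin{abstract}
We give a short proof of Furusho's theorem that the limits defining
$p$-adic multiple zeta values exist, do not depend on the branch of the
logarithm, and lie in $\Qp$.
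Existence is read off from the residue of the KZ equation at $1$.
The other two assertions follow together from a recursion whose
coefficients are obtained by integrating power series on one disk.
We then recover the shuffle product formulae and the explicit formulae
of the $p$-adic Drinfel'd associator.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The purpose of this paper is to simplify the proof of the main result of
\cite{F1}, on which the definition of $p$-adic multiple zeta values rests.

For positive integers $k_1,\dots,k_m$, consider the
{\sf multiple polylogarithm}
\begin{equation}\label{series}
Li_{k_1,\dots,k_m}(z)=\sum_{0<n_1<\dots<n_m}
\frac{z^{n_m}}{n_1^{k_1}\cdots n_m^{k_m}} .
\end{equation}
Over $\mathbf C$, if $k_m>1$, it tends to the multiple zeta value
$\zeta(k_1,\dots,k_m)$ as $z\to1$.
Over $\Cp$, the point $1$ cannot be approached from the disk of
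convergence. Coleman's integration theory continues \eqref{series} to a
function $Li^a_{k_1,\dots,k_m}(z)$ on $\Cp-\{1\}$, which depends on the
branch $\log^a$ of the logarithm, where $a=\log^a p\in\Cp$.
Write $\lim'$ for the limit along finitely ramified fields
(Notation \ref{limit}).
Furusho \cite[Theorems 2.13, 2.18 and 2.25]{F1} proved the following;
the convergence for $m=1$ is due to Coleman \cite{C}.

\smallskip\noindent
{\bf Theorem \ref{main}.}
{\it The limit $\lim'_{z\to1}Li^a_{k_1,\dots,k_m}(z)$ exists if $k_m>1$.
For any index, neither its existence nor its value depends on $a$,
and the value lies in $\Qp$.}
\smallskip

In \cite{F1} these assertions have three separate proofs.
Convergence is deduced from two fundamental solutions of the $p$-adic KZ
equation, their asymptotic behavior and the symmetry $z\mapsto1-z$.
Independence of $a$ comes from a comparison of the rings of Coleman
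functions for different branches, through the axioms of logarithmic
$F$-crystals.
Rationality comes from the Galois equivariance of Coleman integrals
\cite{BdJ}.
The later accounts \cite{BF}, \cite{F2} and \cite{Ch} interpret the limits
by Frobenius invariant paths between tangential base points, in the
Tannakian formalism.

Our proof uses none of these tools. It consists of two equations,
\[
\overline{G^a}=\exp(TB)\cdot\Phi^a
\qquad\text{and}\qquad
\Phi^a(A,B)=F(1)\cdot\Phi^a(pA,\widetilde B).
\]
Here $G^a$ is the generating series of iterated integrals from $0$, and the
bar replaces $1-z$ by $0$ and $\log^a(1-z)$ by a variable $T$.
The first equation gives the convergence.
In the second, $F$ and $\widetilde B=pB+\cdots$ are series over $\Qp$,
built by repeatedly removing a residue and integrating a power series.
They do not involve $a$, and the equation determines $\Phi^a$ degree by
degree. This gives the other two assertions at once.
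From Coleman's theory, which is needed to state the theorem, we quote only
that, for one fixed branch, Coleman functions have primitives unique up to
a constant and can be pulled back by Frobenius.

The ingredients have precedents.
Constant terms go back to Deligne \cite[\S15]{D} and are applied to Coleman
functions in \cite{BF}; the bar operation is also used in \cite[\S3]{FF}.
The estimate in Lemma \ref{limlemma} is that of \cite[Lemma 2.14]{F1}, and
we prove it again.
Frobenius equations of the above type are known from \cite[\S19.6]{D},
\cite{U} and \cite[Theorems 2.8 and 2.14]{F2}.
The closest work is that of Furusho and Jarossay \cite[\S1]{FJ}, where our
Frobenius lift $z^p/(z^p+(1-z)^p)$ occurs for odd $p$.
In \cite{F2} and \cite{FJ} the results of \cite{F1} are taken as known, and
the equations come from the crystalline Frobenius.
Our contribution is to reverse this order: we obtain the equation from the
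elementary Lemma \ref{gauge} and deduce the theorem from it.

The paper is arranged as follows.
In \S\ref{review} we recall the definitions.
The whole proof of Theorem \ref{main} is in \S\ref{mainsection}.
In \S\ref{associator}, a supplement, we identify $\Phi^a$ with the $p$-adic
Drinfel'd associator and derive the shuffle product formulae and the
explicit formulae of \cite{F1}.

\section{Review of Coleman functions}\label{review}

We collect here what will be assumed. The prime $p$ is arbitrary,
$|p|=p^{-1}$, and $a\in\Cp$.

\begin{nota}
At $e=0,1,\infty$ we use the local parameter $t=z,\ 1-z,\ 1/z$
respectively, and we put $L=\log^a t$.
For $0<r<1$, let $U_r$ be the complement in $\mathbf P^1$ of the three disks
$|t|\leqslant r$. Let $A^\dag$ be the ring of functions which are rigid
analytic on some $U_r$.
Let $\mathcal O$ be the ring of power series over $\Cp$ converging on
$|t|<1$, and $\mathcal R\supset\mathcal O$ the ring of Laurent series
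converging on some annulus $r<|t|<1$.
An element of $A^a_{\mathrm{loc}}$ consists of an element of the polynomial
ring $\mathcal R[L]$ at each of $0,1,\infty$, and an analytic function on
each of the other residue disks.
\end{nota}

Coleman defined the $A^\dag$-algebra $\Col\subset A^a_{\mathrm{loc}}$ of
{\sf Coleman functions}. We use two of its basic properties
(\cite{C}, \cite[\S2]{CdS}; see the summary in \cite[\S2]{BdJ}).
\begin{itemize}
\item[(C1)] The map $d:\Col\to\Col\,dz$ is surjective, with kernel $\Cp$.
\item[(C2)] If $\phi:U_r\to U_{r'}$ is a rigid analytic map with reduction
$z\mapsto z^p$, then $f\circ\phi\in\Col$ for all $f\in\Col$.
\end{itemize}

\begin{defn}[{\cite[Definition 2.9]{F1}}]\label{MPL}
The {\sf $p$-adic multiple polylogarithm} $Li^a_{k_1,\dots,k_m}$ is the
Coleman function which is given by \eqref{series} on $|z|<1$ and satisfies
\[
d\,Li^a_{k_1,\dots,k_m}=
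\begin{cases}
Li^a_{k_1,\dots,k_m-1}\,\frac{dz}{z} & k_m>1,\\
Li^a_{k_1,\dots,k_{m-1}}\,\frac{dz}{1-z} & k_m=1.
\end{cases}
\]
The function attached to the empty index is $1$.
\end{defn}

\begin{nota}[{\cite[Notation 2.12]{F1}}]\label{limit}
We write $\lim'_{z\to1}f(z)=c$ if $f(z_n)\to c$ for every sequence
$z_n\to1$ in $\Cp-\{1\}$ such that $\Qp(z_1,z_2,\dots)$ has finite
ramification index over $\Qp$.
\end{nota}

\section{$p$-adic multiple zeta values}\label{mainsection}

We state the main theorem, and prove its first part in \S\ref{convergence}
and the rest in \S\ref{frobenius}.

\begin{thm}[Furusho]\label{main}
Let $k_1,\dots,k_m\geqslant1$ and consider
$\lim'_{z\to1}Li^a_{k_1,\dots,k_m}(z)$.
\begin{enumerate}
\item If $k_m>1$, the limit exists for every $a\in\Cp$.
\item If the limit exists for one $a$, then it exists for all $a$, with the
same value.
\item This value lies in $\Qp$.
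\end{enumerate}
\end{thm}

The value is the {\sf $p$-adic multiple zeta value} $\zeta_p(k_1,\dots,k_m)$.

\subsection{Constant terms and convergence}\label{convergence}

\begin{nota}
An element $f=\sum f_i(t)L^i$ of $\mathcal O[L]$ is a function on the whole
punctured disk $0<|t|<1$. Put
\[
\overline f(T)=\sum f_i(0)T^i\in\Cp[T]
\]
and call $\overline f(0)$ the {\sf constant term} of $f$.
Let $\mathcal C^a$ be the ring of Coleman functions whose components at $0$
and $1$ lie in $\mathcal O[L]$. The constant terms at these two points are
$\Cp$-algebra homomorphisms $c_0,c_1:\mathcal C^a\to\Cp$.
\end{nota}

\begin{lem}\label{limlemma}
Let $f\in\mathcal O[L]$, with $t=1-z$. Then $\lim'_{z\to1}f$ exists if and
only if $\overline f$ is a constant, and it is then equal to this constant.
\end{lem}

\begin{proof}
Let $K\subset\Cp$ have ramification index $\nu<\infty$ over $\Qp$.
For $x\in K^\times$, write $x^\nu=p^ku$ with $k\in\mathbf Z$ and $|u|=1$.
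The residue field of $K$ is algebraic over $\mathbf F_p$, so
$|u^s-1|\leqslant p^{-1/\nu}$ for some $s$ prime to $p$. Hence
\[
|\nu\log^ax|=|ka+s^{-1}\log u^s|\leqslant
\max\bigl(|a|,\ \sup_{n\geqslant1}np^{-n/\nu}\bigr).
\]
Thus $L$ is bounded on $K^\times$, and
$f-\overline f(L)\in t\,\mathcal O[L]$ tends to $0$ as $t\to0$ in $K$.
This settles the case where $\overline f$ is constant.
Conversely, along $t_n=up^{p^n}$ with $u\in1+p\mathbf Z_p$, the function $f$
tends to $\overline f(\log u)$. Since $\log u$ takes infinitely many values,
these limits agree only if $\overline f$ is constant.
\end{proof}

\begin{lem}\label{local}
The kernel of $d$ on $\mathcal R[L]$ is $\Cp$.
If $f\in\mathcal R[L]$ and $df=h\frac{dt}t$ with $h\in\mathcal O[L]$, then
$f\in\mathcal O[L]$ and $\frac{d}{dT}\overline f=\overline h$.
\end{lem}

\begin{proof}
Suppose $d(f_nL^n+\dots+f_0)=0$ with $f_n\neq0$. Then $f_n$ is constant.
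If $n>0$, then also $tf_{n-1}'=-nf_n$, which is impossible since
$tf'_{n-1}$ has no term in $t^0$. This gives the first claim.

For $g\in\mathcal O$, write $g\frac{dt}t=g(0)\frac{dt}t+dg_1$ with
$g_1\in\mathcal O$. Then
\[
gL^n\frac{dt}t=d\Bigl(g(0)\frac{L^{n+1}}{n+1}+g_1L^n\Bigr)
-ng_1L^{n-1}\frac{dt}t .
\]
By induction on the degree in $L$, the form $h\frac{dt}t$ has a primitive in
$\mathcal O[L]$, and $f$ differs from it by a constant.
The last claim follows from $t\frac{d}{dt}(gL^n)=tg'L^n+ngL^{n-1}$.
\end{proof}

We now use power series in two non-commuting variables $A$ and $B$ of
degree $1$. Operations on functions are applied to each coefficient.
A {\sf word} is a monomial in $A$ and $B$, the empty word $1$ included. Put
\[
\omega_A=\frac{dz}z,\qquad\omega_B=\frac{dz}{z-1},\qquad
\omega=A\omega_A+B\omega_B .
\]
Both $\omega_A$ and $\omega_B$ lie in $\mathcal O\frac{dt}t$ at $0$, $1$ and
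$\infty$. So (C1) and Lemma \ref{local} define recursively a function
$J^a(W)\in\mathcal C^a$ for each word $W$, by
\[
J^a(1)=1,\qquad dJ^a(XW)=J^a(W)\,\omega_X,\qquad c_0(J^a(XW))=0
\qquad(X=A,B).
\]
Comparing with Definition \ref{MPL}, we get by induction
\begin{equation}\label{JLi}
J^a(A^{k_m-1}B\cdots A^{k_1-1}B)=(-1)^mLi^a_{k_1,\dots,k_m}.
\end{equation}
The series $G^a=\sum_WJ^a(W)\,W$ satisfies $c_0(G^a)=1$ and the
{\sf KZ equation} $dG^a=\omega G^a$. We put
\[
\Phi^a=c_1(G^a)\in\Cp\AB .
\]

\begin{proof}[Proof of Theorem \ref{main}(1)]
At $z=1$ we have $\omega=\bigl(B-\frac t{1-t}A\bigr)\frac{dt}t$.
Lemma \ref{local} gives $\frac d{dT}\overline{G^a}=B\,\overline{G^a}$ there,
that is,
\begin{equation}\label{first}
\overline{G^a}=\exp(TB)\cdot\Phi^a .
\end{equation}
If $k_m>1$, the word in \eqref{JLi} begins with $A$, so its coefficient in
\eqref{first} does not involve $T$. Now apply Lemma \ref{limlemma}.
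\end{proof}

\subsection{Branch independence and rationality}\label{frobenius}

We choose a Frobenius lift which is analytic on a disk containing both $0$
and $1$, and which preserves both constant terms.

\begin{nota}
Let $S\subset\Qp[[z]]$ be the ring of series converging on $|z|<p^{1/p}$.
It is stable under termwise integration and under
$f\mapsto\frac{f-f(e)}{z-e}$ for $e=0,1$.
We have $S\subset A^\dag\cap\mathcal C^a$, and $c_e(f)=f(e)\in\Qp$ for
$f\in S$ and $e=0,1$. Put
\[
q=z^p+(1-z)^p,\qquad\phi=\frac{z^p}q,\qquad\text{so that}\quad
1-\phi=\frac{(1-z)^p}q .
\]
\end{nota}

The polynomial $q$ lies in $1+p\mathbf Z[z]$ and has degree at most $p$, so
$|q-1|<1$ on $|z|<p^{1/p}$.
Therefore $1/q$ and $\ell:=\log q$ belong to $S$.
Also $\phi$ maps $U_r$ to $U_{r^p}$ for $r\geqslant p^{-1/p}$ and reduces to
$z^p$, so (C2) applies to it.
At both $0$ and $1$ we have $t\circ\phi=t^p/q$ and $L\circ\phi=pL-\ell$.
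Since $\ell(0)=\ell(1)=0$, it follows that $\phi$ preserves $\mathcal C^a$ and
\begin{equation}\label{pullback}
c_e(f\circ\phi)=c_e(f)\quad(f\in\mathcal C^a,\ e=0,1),\qquad
\phi^*\omega=p\,\omega-(A+B)\,d\ell .
\end{equation}

The next lemma involves neither $a$ nor Coleman functions.
A subscript $n$ will denote the homogeneous part of degree $n$.

\begin{lem}\label{gauge}
There are $F\in S\AB$ with $F(0)=1$ and
$\widetilde B=pB+(\text{higher degrees})\in\Qp\AB$ such that
\begin{equation}\label{gaugeeq}
dF=\phi^*\omega\cdot F-F\cdot(pA\,\omega_A+\widetilde B\,\omega_B).
\end{equation}
\end{lem}

\begin{proof}
Put $F_0=1$ and $\widetilde B_0=0$. In degree $n\geqslant1$ the equation
reads $dF_n=\eta_n-\widetilde B_n\omega_B$, where
\[
\eta_n=\phi^*\omega\cdot F_{n-1}-pF_{n-1}A\,\omega_A
-\sum_{0<j<n}F_{n-j}\widetilde B_j\,\omega_B
\]
is known by induction and has coefficients in $S\omega_A+S\omega_B$.
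Its residue at $0$ is $p[A,F_{n-1}(0)]$, which vanishes because $F_{n-1}(0)$
is $0$ or $1$.
Let $\widetilde B_n$ be its residue at $1$; in particular
$\widetilde B_1=pB$.
Then $\eta_n-\widetilde B_n\omega_B$ has coefficients in $S\,dz$, and we let
$F_n$ be its primitive vanishing at $0$.
\end{proof}

\begin{lem}\label{unique}
Let $H\in\mathcal C^a\AB$ satisfy $dH=\eta H$, where $\eta=\omega$ or
$\phi^*\omega$. If $c_0(H)=0$ or $c_1(H)=0$, then $H=0$.
\end{lem}

\begin{proof}
A non-zero homogeneous part of lowest degree would be killed by $d$.
By (C1) it would be constant, hence equal to its constant term $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Let $G^a(pA,\widetilde B)$ be the result of substituting $pA$ and
$\widetilde B$ for $A$ and $B$ in $G^a$.
It solves $dH=(pA\,\omega_A+\widetilde B\,\omega_B)H$.
By \eqref{gaugeeq}, the product $F\cdot G^a(pA,\widetilde B)$ solves
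$dH=\phi^*\omega\cdot H$. So does $G^a\circ\phi$.
Both series have coefficients in $\mathcal C^a$ and constant term $1$ at $0$,
so they are equal by Lemma \ref{unique}.
Taking constant terms at $1$ and using \eqref{pullback}, we obtain
\begin{equation}\label{second}
\Phi^a(A,B)=F(1)\cdot\Phi^a(pA,\widetilde B).
\end{equation}
We have $\Phi^a_0=F_0=1$, and the substitution sends $\Phi^a_n$ to
$p^n\Phi^a_n$ plus terms of higher degree. So for $n\geqslant1$,
\begin{equation}\label{recursion}
\Phi^a_n=\frac1{1-p^n}
\Bigl(F(1)\sum_{j<n}\Phi^a_j(pA,\widetilde B)\Bigr)_n .
\end{equation}
By induction on $n$, the series $\Phi^a$ is independent of $a$ and has
coefficients in $\Qp$.
By \eqref{JLi} and \eqref{first}, the same holds for the polynomial
$\overline{Li^a_{k_1,\dots,k_m}}(T)$ at $z=1$.
Lemma \ref{limlemma} completes the proof.
\end{proof}

From now on we write $\Phi^a=\Phi=\sum_WI_p(W)\,W$.

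\begin{rem}\label{nonadmissible}
Write the word $W$ in \eqref{JLi} as $B^rV$, where $V$ does not begin with
$B$. Its coefficient in \eqref{first} is
$\sum_{j=0}^rI_p(B^{r-j}V)\,T^j/j!$.
So the limit exists exactly when $I_p(B^iV)=0$ for $0\leqslant i<r$, and then
$\zeta_p(k_1,\dots,k_m)=(-1)^mI_p(W)$.
This contains \cite[Theorem 2.22]{F1}.
\end{rem}

\begin{eg}\label{low}
We find $F_1=-(A+B)\ell$, hence $\Phi_1=0$.
Next $\eta_2=p\ell\,[A,B](\omega_B-\omega_A)+(A+B)^2\ell\,d\ell$, and
\eqref{recursion} gives
\[
\zeta_p(2)=\frac p{1-p^2}\int_0^1
\frac{\log\bigl(z^p+(1-z)^p\bigr)}{z(1-z)}\,dz ,
\]
where the integrand lies in $S$ and is integrated term by term.
\end{eg}

\section{The $p$-adic Drinfel'd associator}\label{associator}

Here we show that $\Phi$ is the associator of \cite{F1}, and express all its
coefficients by $p$-adic multiple zeta values.

\subsection{The fundamental solutions}

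Put $X_0=A$ and $X_1=B$.

\begin{prop}[{cf. \cite[Theorem 3.3 and Proposition 3.7]{F1}}]
For $e=0,1$, the KZ equation has exactly one solution $G^a_e\in\Col\AB$ such
that, at $e$, the series $G^a_e\exp(-LX_e)$ has coefficients in $\mathcal O$
and value $1$ at $t=0$. These solutions are $G^a_0=G^a$ and
$G^a_1=G^a\Phi^{-1}$. They are locally analytic outside $0,1,\infty$.
\end{prop}

\begin{proof}
Any solution has coefficients in $\mathcal O[L]$ at $0$, $1$ and $\infty$, by
Lemma \ref{local} and induction on the degree.
The condition forces $c_e(G^a_e)=1$, so Lemma \ref{unique} gives uniqueness.

Let $H=G^a$ if $e=0$, and $H=G^a\Phi^{-1}$ if $e=1$.
Then $c_e(H)=1$, so $\overline H=\exp(TX_e)$ at $e$, as in \eqref{first}.
The derivation $\partial=\partial/\partial L$ of $\mathcal O[L]$ is
$\mathcal O$-linear and commutes with $t\frac d{dt}$.
Hence $\partial H-HX_e$ is a local solution with constant term $0$.
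It vanishes by the proof of Lemma \ref{unique}, with Lemma \ref{local} in
place of (C1).
Thus $\partial(H\exp(-LX_e))=0$. So $H\exp(-LX_e)$ has coefficients in
$\mathcal O$, and its value at $t=0$ is $c_e(H)=1$.
\end{proof}

The {\sf $p$-adic Drinfel'd associator} is by definition
$\Phi^p_{KZ}=(G^a_1)^{-1}G^a_0$. It is therefore equal to $\Phi$.
In particular it is independent of $a$ and lies in $\Qp\AB$.

\subsection{Shuffle product formulae and explicit formulae}

The arguments here are the standard algebra of shuffle regularization
(see \cite{IKZ} and \cite[\S3.2]{P}).
For the complex associator, formulae of this kind go back to \cite{LM}.

\begin{nota}
The {\sf shuffle product} on $\mathbf Q\langle A,B\rangle$ is the commutative
and associative product given by $1\circ W=W\circ1=W$ and
$XU\circ YV=X(U\circ YV)+Y(XU\circ V)$ for letters $X,Y$.
Extend $J^a$ and $I_p=c_1J^a$ linearly.
Let $M$ be the span of the words which begin with $A$ and end with $B$.
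Let $Z_p:M\to\Qp$ be the linear map sending
$A^{k_m-1}B\cdots A^{k_1-1}B$ to $\zeta_p(k_1,\dots,k_m)$.
If $dp(W)$ is the number of $B$'s in $W$, then $I_p(W)=(-1)^{dp(W)}Z_p(W)$
for words $W\in M$, by Remark \ref{nonadmissible}.
\end{nota}

\begin{prop}[Shuffle Product Formulae]\label{shuffle}
The maps $J^a$, $I_p$ and $Z_p$ are multiplicative for $\circ$.
\end{prop}

\begin{proof}
By induction on the total length, $J^a(XU)J^a(YV)$ and $J^a(XU\circ YV)$ have
the same differential. Both are killed by $c_0$, so they are equal.
Apply $c_1$ to get the claim for $I_p$. The claim for $Z_p$ follows because
$M\circ M\subset M$ and $dp$ is additive.
\end{proof}

\begin{thm}[Explicit Formulae]\label{explicit}
Write a word $W\neq1$ as $B^rVA^s$, where $V$ is $1$ or a word in $M$. Then
\[
E(W):=\sum_{i=0}^r\sum_{j=0}^s(-1)^{i+j}\,B^i\circ B^{r-i}VA^{s-j}\circ A^j
\]
lies in $M$, and $I_p(W)=(-1)^{dp(W)}Z_p(E(W))$.
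\end{thm}

\begin{proof}
Let $\lambda$ be the linear map which removes an initial $B$ and kills the
words not beginning with $B$. Let $\rho$ do the same with a final $A$.
Both are derivations for $\circ$.
In $\lambda E(W)$ the sum over $i$ telescopes to $0$, and in $\rho E(W)$ the
sum over $j$ does.
So $E(W)$ lies in $\ker\lambda\cap\ker\rho=\mathbf Q\cdot1+M$, and hence in
$M$, as it is homogeneous of positive degree.

By Example \ref{low}, $I_p(A)=I_p(B)=0$.
The $n$-th shuffle power of a letter $X$ is $n!\,X^n$, so
$I_p(A^n)=I_p(B^n)=0$ for $n>0$.
Proposition \ref{shuffle} now gives $I_p(E(W))=I_p(W)$.
Finally, every word in $E(W)$ has $dp(W)$ letters $B$.
\end{proof}

This is \cite[Theorem 3.30]{F1}. There each summand is first projected to
$\mathbf Q\cdot1+M$, which does not change the sum since $E(W)\in M$.
Together with Remark \ref{nonadmissible} and Proposition \ref{shuffle}, it
shows that a product of $p$-adic multiple zeta values of weights $w$ and $w'$
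is a $\mathbf Q$-linear combination of those of weight $w+w'$
(\cite[Theorem 2.28]{F1}), the weight being $k_1+\dots+k_m$.

\begin{rem}
The coefficients of $G^a_0$ (\cite[Theorem 3.15]{F1}) are found in the same
way. As $\log^az$ is a Coleman function (\cite[Lemma 2.5.1]{CdS}), we have
$J^a(A^j)=(\log^az)^j/j!$.
Let $V$ be a word ending with $B$, and let $f'$ be the linear map which kills
the words ending with $A$ and fixes the others.
The sum $\sum_{j=0}^s(-1)^jVA^{s-j}\circ A^j$ is killed by $\rho$, so it
equals its image $(-1)^sf'(V\circ A^s)$ under $f'$.
Apply $J^a$, multiply by $x^s$, sum over $s$, and multiply by
$\exp(x\log^az)$. The coefficient of $x^r$ gives
\[
J^a(VA^r)=\sum_{s+j=r}(-1)^sJ^a\bigl(f'(V\circ A^s)\bigr)\frac{(\log^az)^j}{j!},
\]
where each $J^a(f'(V\circ A^s))$ is given by \eqref{JLi}.
\end{rem}

\begin{thebibliography}{CdS}

\bibitem[BdJ]{BdJ}
Besser, A. and de Jeu, R.;
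The syntomic regulator for the $K$-theory of fields,
Ann. Sci. \'Ecole Norm. Sup. (4) 36 (2003), 867--924.

\bibitem[BF]{BF}
Besser, A. and Furusho, H.;
The double shuffle relations for $p$-adic multiple zeta values,
Contemp. Math. 416 (2006), 9--29.

\bibitem[Ch]{Ch}
Chatzistamatiou, A.;
On integrality of $p$-adic iterated integrals,
J. Algebra 474 (2017), 240--270.

\bibitem[C]{C}
Coleman, R.;
Dilogarithms, regulators and $p$-adic $L$-functions,
Invent. Math. 69 (1982), 171--208.

\bibitem[CdS]{CdS}
Coleman, R. and de Shalit, E.;
$p$-adic regulators on curves and special values of $p$-adic $L$-functions,
Invent. Math. 93 (1988), 239--266.

\bibitem[D]{D}
Deligne, P.;
Le groupe fondamental de la droite projective moins trois points,
Galois groups over $\mathbf Q$, Math. Sci. Res. Inst. Publ. 16,
Springer, 1989, 79--297.

\bibitem[FF]{FF}
Fan, K.-Y. and Furusho, H.;
Finite multiple harmonic sums and lower-truncated $p$-adic multiple
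zeta-star values, {\tt arXiv:2611.16923}.

\bibitem[F1]{F1}
Furusho, H.;
$p$-adic multiple zeta values I. $p$-adic multiple polylogarithms and the
$p$-adic KZ equation, Invent. Math. 155 (2004), 253--286.

\bibitem[F2]{F2}
Furusho, H.;
$p$-adic multiple zeta values II. Tannakian interpretations,
Amer. J. Math. 129 (2007), 1105--1144.

\bibitem[FJ]{FJ}
Furusho, H. and Jarossay, D.;
$p$-adic multiple zeta values and binomial multiple harmonic sums,
{\tt arXiv:2511.23255}.

\bibitem[IKZ]{IKZ}
Ihara, K., Kaneko, M. and Zagier, D.;
Derivation and double shuffle relations for multiple zeta values,
Compos. Math. 142 (2006), 307--338.

\bibitem[LM]{LM}
Le, T. T. Q. and Murakami, J.;
Kontsevich's integral for the Kauffman polynomial,
Nagoya Math. J. 142 (1996), 39--65.

\bibitem[P]{P}
Panzer, E.;
Feynman integrals and hyperlogarithms, thesis, {\tt arXiv:1506.07243}.

\bibitem[U]{U}
\"Unver, S.;
$p$-adic multi-zeta values,
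J. Number Theory 108 (2004), 111--156.

\end{thebibliography}
\end{document}
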